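\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}

\title{Rigidity of flip graphs via polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aramayona--Koberda--Parlier that, outside finitely many cases, injective simplicial maps between flip graphs come from embeddings of surfaces. The argument cuts the surface into a single polygon and does not use the rigidity of arc graphs. It also applies to the sphere with four marked points and the torus with two.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact, connected, orientable surface of genus $g$ with $r$ boundary components, carrying $p$ marked points in its interior and $q$ on its boundary. We require at least one marked point in total, and at least one on each boundary component. Homeomorphisms match marked points, and may reverse orientation. A \emph{polygon} is a disk with $p=0$ and $q\ge 3$.

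\emph{Arcs} are simple, join marked points, avoid the marked points and $\partial S$ otherwise, and are taken up to isotopy; those that can be shrunk to a point or pushed into $\partial S$ are discarded. A set of pairwise non-crossing arcs is a \emph{multiarc}, and a maximal one is a \emph{triangulation}. A triangulation cuts $S$ into
$$t(S)=4g+2r+2p+q-4$$
triangles. (We ignore the four surfaces with $t(S)\le 0$, each of which has a single triangulation.) The \emph{flip graph} $\F(S)$ has a vertex for each triangulation, and an edge for each pair of triangulations that differ in one arc. Given a multiarc $A$, we write $S\setminus A$ for the surface cut open along $A$, and $\F_A(S)\cong\F(S\setminus A)$ for the subgraph spanned by the triangulations containing $A$.

The subject of this paper is the injective simplicial maps between flip graphs. Here is the natural source of such maps. Let $A$ be a multiarc on $S'$, and suppose that $S$ is homeomorphic to one component of $S'\setminus A$, all other components being triangles. Following the homeomorphism by the map that reglues $A$, we obtain a map $h:S\to S'$, which we call an \emph{embedding}. The map \emph{induced} by $h$ (and $A$) is
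$$\F(S)\to\F(S'),\qquad v\mapsto h(v)\cup A .$$
An embedding sends marked points to marked points, and is $\pi_1$--injective once these are deleted. It is therefore an embedding in the sense of \cite{AKP}; compare \cite[Section 2]{Sh}.

Aramayona, Koberda and Parlier call $S$ \emph{exceptional} when it is an essential subsurface, not necessarily proper, of a sphere with at most four marked points or of a torus with at most two. They proved that if $S$ is non-exceptional, then embeddings account for all injective simplicial maps from $\F(S)$ to a flip graph \cite[Theorem 1.1]{AKP}. We give a new proof, under a weaker hypothesis:

\begin{theorem}\label{main}
Assume that $t(S)\ge 4$ or that $S$ is a pentagon, as is the case for every non-exceptional surface. Then, for any surface $S'$, each injective simplicial map $\phi:\F(S)\to\F(S')$ is induced by an embedding of $S$ into $S'$.
\end{theorem}

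The sphere with four marked points and the torus with two both have $t=4$. So the conclusion does hold for some exceptional surfaces, a possibility left open in \cite{AKP}. The number $4$ cannot be replaced by $3$; see the end of Section \ref{s:main}.

The proof in \cite{AKP} first finds a multiarc common to all triangulations in the image of $\phi$. This takes a case analysis, which builds paths in $\F(S)$ that avoid flips in annuli and unflippable arcs. The map $\phi$ is then shown to give an isomorphism of arc graphs, and the conclusion comes from the rigidity theorem for arc graphs of Disarlo \cite{Dis}, which extends work of Irmak--McCarthy \cite{IM}. An axiomatic version of the argument appears in \cite{Ara}, and the theorem is an ingredient in the later papers \cite{PW,Sh}. None of these steps is needed here. Beyond elementary surface topology, we assume only that flip graphs are connected.

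The plan is as follows. Neither annuli nor unflippable arcs occur in a polygon, so we treat that case first.

\begin{theorem}\label{polygon}
If $P$ is a polygon with at least five sides, then each injective simplicial map $\F(P)\to\F(S')$ is induced by an embedding of $P$ into $S'$.
\end{theorem}

A \emph{cut system} on $S$ is a multiarc $C$ such that $S\setminus C$ is a polygon. Each arc $b\in C$ appears twice among the sides of this polygon. If a diagonal $a$ separates the two copies of $b$, then cutting along $a$ and regluing along $b$ produces another polygon. Thus $(C\setminus\{b\})\cup\{a\}$ is a cut system, and we say that it is obtained from $C$ by an \emph{exchange}. Theorem \ref{polygon} gives an embedding of each polygon $S\setminus C$. A single observation (Lemma \ref{ring}) shows both that this embedding closes up to an embedding of $S$, and that exchanges do not alter it:

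\begin{theorem}\label{cut}
Let $t(S)\ge 4$, and let $\phi:\F(S)\to\F(S')$ be injective and simplicial. To each cut system $C$ one can assign a map $\phi_C:\F(S)\to\F(S')$, induced by an embedding of $S$, so that:
\begin{enumerate}
\item $\phi_C$ agrees with $\phi$ on $\F_C(S)$;
\item $\phi_C=\phi_D$ whenever $D$ is obtained from $C$ by an exchange.
\end{enumerate}
\end{theorem}

Theorem \ref{main} then follows from the connectivity of $\F(S)$.

\begin{remark}
Several ingredients are borrowed. Korkmaz--Papadopoulos \cite{KP}, who proved the theorem for automorphisms of the flip graph of a surface without boundary, classified the squares and pentagons in $\F(S)$. Lemma \ref{cycles} is that classification, in the form given by Shinkle \cite[Section 3]{Sh}; we include a brief proof. Carrying information across squares and pentagons is a central device of \cite{AKP,Sh}. Chang--Zhu \cite{CZ} use short cycles in a similar way to compute automorphism groups of exchange graphs, among them $\F(P)$. Building a homeomorphism on one triangulation and then following flips is the method of \cite{IM}. Exchanges are the classical cut-and-paste moves on polygons, and those that move a single triangle are the chord slides of \cite{Bene}. What we add is the reduction to polygons by means of Lemma \ref{ring}.
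\end{remark}

\section{Short cycles in $\F(S)$}

\subsection{Flippable arcs}
The \emph{triangles} of a triangulation $v$ are the components of $S\setminus v$. An arc $a\in v$ \emph{borders} the triangles that contain its two copies, and it is \emph{flippable} if these are two different triangles. In that case they form a quadrilateral with diagonal $a$. Replacing $a$ by the other diagonal $a'$, which crosses $a$, gives a neighbor $v_a$ of $v$. Every neighbor of $v$ arises in this way from exactly one flippable arc. We will use the classical fact that $\F(S)$ is connected; see \cite{Hat} or \cite[Proposition 3.8]{FST}.

For distinct flippable arcs $a,b\in v$, let $n_v(a,b)\in\{0,1,2\}$ be the number of triangles of $v$ bordered by both.

\subsection{Squares and pentagons}
These are the embedded cycles of length $4$ and $5$ in a flip graph.

\begin{lemma}\label{cycles}
Let $a,b$ be distinct flippable arcs of $v$, and put $B=v\setminus\{a,b\}$. The path $v_a,v,v_b$ lies on a square or pentagon if and only if $n_v(a,b)\le 1$. This cycle is then equal to $\F_B(S)$, and has length $4+n_v(a,b)$.
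\end{lemma}

\begin{proof}
Apart from triangles, $S\setminus B$ consists of two quadrilaterals if $n_v(a,b)=0$, and of a five-sided polygon if $n_v(a,b)=1$. Accordingly, $\F_B(S)$ is a square or a pentagon. If $n_v(a,b)=2$, we get instead a once-punctured bigon or an annulus with one marked point on each boundary component. Then $\F_B(S)$ is a path with three vertices or a line, and contains no cycle.

It remains to see that any square or pentagon through $v_a,v,v_b$ lies in $\F_B(S)$. Let $w$ be one of its other vertices. Up to swapping $a$ and $b$, it is adjacent to $v_a$ and within distance $2$ of $v_b$. If $w$ omits some $c\in B$, then $w$ is the flip of $v_a$ along $c$, so it contains $a'$ and $b$. Hence $w$ omits $a$, $b'$ and $c$. These are three distinct arcs of $v_b$, which is impossible at distance at most $2$.
\end{proof}

Now let $\phi:\F(S)\to\F(S')$ be injective and simplicial. For a flippable arc $a\in v$, denote by $\phi_v(a)$ the arc of $\phi(v)$ that is flipped to reach $\phi(v_a)$. Distinct flippable arcs of $v$ give distinct flippable arcs of $\phi(v)$.

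\begin{lemma}\label{labels}
Let $a,b$ be distinct flippable arcs of $v$ with $n_v(a,b)\le 1$. Then:
\begin{enumerate}
\item $n_{\phi(v)}(\phi_v(a),\phi_v(b))=n_v(a,b)$;
\item $b$ is flippable in $v_a$, and $\phi_{v_a}(b)=\phi_v(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the cycle through $v_a,v,v_b$ given by Lemma \ref{cycles}. Its image is a cycle of the same length through $\phi(v_a),\phi(v),\phi(v_b)$, so (1) follows from Lemma \ref{cycles} applied in $S'$.

For (2), let $w\ne v$ be the other neighbor of $v_a$ in $\sigma$. Since $w$ contains $v\setminus\{a,b\}$, it is the flip of $v_a$ along $b$. The same reasoning in $\phi(\sigma)$ shows that $\phi(w)$ is the flip of $\phi(v_a)$ along $\phi_v(b)$.
\end{proof}

\section{Proof of Theorem \ref{polygon}}

Let $\phi:\F(P)\to\F(S')$ be injective and simplicial, and put $t=t(P)\ge 3$. In a triangulated polygon all diagonals are flippable, and two diagonals border at most one common triangle. So Lemma \ref{labels} applies to every pair of diagonals in every triangulation of $P$.

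\subsection{The image of a fan}
Let $v$ be a \emph{fan}: the triangulation formed by the diagonals $a_1,\dots,a_{t-1}$ that issue from one vertex of $P$, listed in order. Put
$$e_i=\phi_v(a_i),\qquad A=\phi(v)\setminus\{e_1,\dots,e_{t-1}\}.$$
Each $e_i$ borders two different triangles of $\phi(v)$. By Lemma \ref{labels}(1), the arcs $e_i$ and $e_j$ border exactly one common triangle if $|i-j|=1$, and none if $|i-j|>1$. Hence the $e_i$ join $t$ distinct triangles in a row. This row is a polygon $P'$ with $t+2$ sides. It is a component of $S'\setminus A$, and the other components are triangles.

We claim that the $e_i$ form a fan in $P'$. Consecutive diagonals $e_i,e_{i+1}$ share exactly one vertex $o_i$ of $P'$. Take $1<i<t-1$, and let $w=v_{a_i}$. The diagonals $a_{i-1}$ and $a_{i+1}$ border a common triangle of $w$. We have $\phi_w(a_{i\pm1})=e_{i\pm1}$ by Lemma \ref{labels}(2), so $e_{i-1}$ and $e_{i+1}$ border a common triangle of $\phi(w)$ by Lemma \ref{labels}(1). As $\phi(w)\supset A$, this triangle lies in $P'$. Thus $e_{i-1}$ and $e_{i+1}$ share a vertex of $P'$, and this vertex is an endpoint of $e_i$, because $e_i$ separates them. So $o_{i-1}=o_i$, and the claim follows.

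There is therefore a homeomorphism $h:P\to P'$ with $h(a_i)=e_i$ for all $i$.

\subsection{The other triangulations}
Call a triangulation $u$ of $P$ \emph{good} if $\phi(u)=h(u)\cup A$ and $\phi_u(b)=h(b)$ for all $b\in u$. The fan $v$ is good. Suppose that $u$ is good, and let $w=u_a$. Then $\phi(w)$ is the flip of $h(u)\cup A$ along $h(a)$, so $\phi(w)=h(w)\cup A$ and $\phi_w(a')=h(a')$. For any other $b\in w$, Lemma \ref{labels}(2) gives $\phi_w(b)=\phi_u(b)=h(b)$. Hence $w$ is good. Since $\F(P)$ is connected, all triangulations are good, and $h$ induces $\phi$. \qed

\section{Proof of Theorem \ref{cut}}

Put $t=t(S)\ge 4$. For each cut system $C$, apply Theorem \ref{polygon} to the restriction of $\phi$ to $\F_C(S)\cong\F(S\setminus C)$. We obtain an embedding $h_C:S\setminus C\to S'$ and a multiarc $A_C$, chosen once and for all, such that
\begin{equation}\label{e:induce}
\phi(v)=h_C(v\setminus C)\cup A_C\qquad\text{for all } v\in\F_C(S).
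\end{equation}
Comparing this formula for $v$ and $v_a$ gives
\begin{equation}\label{e:label}
h_C(a)=\phi_v(a)\qquad\text{for all } a\in v\setminus C.
\end{equation}

Given $v$, view the triangles of $v$ and of $\phi(v)$ as unit equilateral triangles, glued isometrically. If $C\subset v$, then by \eqref{e:induce} we may isotope $h_C$ so that it takes each triangle of $v$ isometrically onto a triangle of $\phi(v)$. We call this \emph{straightening} $h_C$ along $v$.

\subsection{A ring of triangles}
The following lemma is the heart of the proof.

\begin{lemma}\label{ring}
Let $D=(C\setminus\{b\})\cup\{a\}$ be obtained from $C$ by an exchange. There is a triangulation $v\supset C\cup D$ such that $h_C$ and $h_D$, straightened along $v$, coincide on every triangle of $v$.
\end{lemma}

\begin{proof}
Deleting the interiors of the two copies of $b$ from the boundary of $S\setminus C$ leaves two paths, one of which may be a single vertex. The diagonal $a$ joins one path to the other. Sweep a segment across the polygon from the first copy of $b$, through $a$, to the second copy, at each step advancing one endpoint to the next vertex of its path. The intermediate positions $a_1,\dots,a_{t-1}$ triangulate the polygon. Put $a_0=b$ and $v=C\cup\{a_1,\dots,a_{t-1}\}$, and read indices modulo $t$. The $t$ triangles of $v$ form a ring $\Delta_0,\dots,\Delta_{t-1}$, in which $a_i$ borders $\Delta_{i-1}$ and $\Delta_i$.

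Each $C_i=(C\setminus\{b\})\cup\{a_i\}$ is a cut system, whose polygon is the ring cut open at $a_i$. Both $C$ and $D$ are among the $C_i$. Write $h_i$ for $h_{C_i}$ straightened along $v$. We first show that
\begin{equation}\label{e:step}
h_i=h_{i+1}\ \text{ on }\Delta_j\qquad\text{whenever } j\ne i.
\end{equation}

Because $t\ge 4$, the two sides $a_{i+2}$ and $a_{i+3}$ of $\Delta_{i+2}$ are different from $a_i$ and $a_{i+1}$. By \eqref{e:label}, both maps send these sides to $\phi_v(a_{i+2})$ and $\phi_v(a_{i+3})$, respectively. These two arcs border exactly one common triangle, by Lemma \ref{labels}(1), and each appears only once among its sides, being flippable. An isometry between triangles is determined by where it sends two sides. So $h_i=h_{i+1}$ on $\Delta_{i+2}$.

The triangles other than $\Delta_i$ form a row, which is a part of both $S\setminus C_i$ and $S\setminus C_{i+1}$. If the two maps coincide on one triangle of this row, they coincide on any adjacent one. Indeed, they agree on the common side, and both must send the adjacent triangle to the triangle lying across the image of that side. This proves \eqref{e:step}.

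Now fix $j$, and apply \eqref{e:step} with $i=j+1,\dots,j+t-1$. We find that
$$h_{j+1}=h_{j+2}=\dots=h_{j+t}\quad\text{on }\Delta_j .$$
So all $t$ maps coincide on every triangle.
\end{proof}

\subsection{Closing up the polygon}
Let $C$ be a cut system and let $b\in C$. Some diagonal separates the two copies of $b$, so there is an exchange from $C$ to a cut system $D$ that does not contain $b$. The map $h_D$ is continuous across $b$. By Lemma \ref{ring}, it follows that $h_C$ takes the two copies of $b$ to the two copies of a single arc of $A_C$, and respects the directions in which they are glued. This property is unaffected by isotopy, and it holds for every $b\in C$.

Consequently $h_C$, straightened along any triangulation containing $C$, descends to a homeomorphism from $S$ onto a component of $S'$ cut along $A_C\setminus h_C(C)$. The other components are triangles. We have thus obtained an embedding of $S$. Its isotopy class does not depend on the triangulation used, by the Alexander trick in the polygon $S\setminus C$. Let $\phi_C$ be the map it induces:
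$$\phi_C(w)=h_C(w)\cup\big(A_C\setminus h_C(C)\big),\qquad w\in\F(S).$$
Part (1) of the theorem is now \eqref{e:induce}.

For part (2), take $v$ as in Lemma \ref{ring}. Straightened along $v$, the maps $h_C$ and $h_D$ descend to the same embedding $h$ of $S$. By part (1), the multiarcs $A_C\setminus h_C(C)$ and $A_D\setminus h_D(D)$ are both equal to $\phi(v)\setminus h(v)$. Hence $\phi_C=\phi_D$. \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

We first check that the hypothesis covers all non-exceptional surfaces. By the formula for $t(S)$, a surface with $t(S)\le 3$ is one of the following: a sphere with $p\le 3$; a disk with $2p+q\le 5$; an annulus with $p=0$ and $q\le 3$; or a surface of genus one with a single marked point. Cap off each boundary component with a disk, placing a new marked point in the disk if that component carries only one. Unless $S$ is a pentagon, this exhibits $S$ as an essential subsurface of a sphere with at most four marked points or of a torus with at most two.

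The pentagon is dealt with by Theorem \ref{polygon}, so assume $t(S)\ge 4$ and let the maps $\phi_C$ be as in Theorem \ref{cut}. Fix a triangulation. It contains a cut system $C_0$, namely the arcs that are not dual to the edges of a chosen spanning tree of its dual graph. Put $\psi=\phi_{C_0}$.

We claim that every triangulation contains a cut system $C$ with $\phi_C=\psi$. Since $\F(S)$ is connected, it is enough to pass this property from a triangulation $v\supset C$ to a neighbor $v_b$. If $b\notin C$, then $C\subset v_b$ and we are done. Suppose that $b\in C$. As $b$ is flippable, its two copies lie in different triangles of $v$, so some diagonal $a\in v\setminus C$ separates them in $S\setminus C$. Then $D=(C\setminus\{b\})\cup\{a\}$ is a cut system contained in $v_b$, and $\phi_D=\phi_C=\psi$ by Theorem \ref{cut}(2). This proves the claim.

For any triangulation $v$, and $C\subset v$ as in the claim, Theorem \ref{cut}(1) gives $\phi(v)=\phi_C(v)=\psi(v)$. So $\phi=\psi$, which is induced by an embedding. \qed

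\begin{remark}
The conclusion fails for the once-punctured triangle $T$, which has $t(T)=3$. The graph $\F(T)$ is the union of the three pentagons $\F_{\{a\}}(T)$, where $a$ is an arc ending at the puncture. These have a common vertex, and any two of them meet in exactly one edge. If $H$ is a hexagon and $a$ runs over three diagonals that bound a triangle, then the pentagons $\F_{\{a\}}(H)$ meet in the same pattern. So $\F(T)$ injects into $\F(H)$, although $H$ has no interior marked point and hence $T$ does not embed in $H$. This reflects the coincidence $D_3=A_3$ of cluster types; see \cite{FST}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ara} J. Aramayona, \emph{Combinatorial superrigidity for graphs associated to surfaces}, RIMS K\^oky\^uroku, no.~1991.

\bibitem{AKP} J. Aramayona, T. Koberda and H. Parlier, \emph{Injective maps between flip graphs}, Ann. Inst. Fourier (Grenoble) \textbf{65} (2015), 2037--2055.

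\bibitem{Bene} A. J. Bene, \emph{A polygonal perspective of Nielsen reduction and the chord slide groupoid}, arXiv:1010.5275.

\bibitem{CZ} W. Chang and B. Zhu, \emph{Cluster automorphism groups and automorphism groups of exchange graphs}, arXiv:1506.02029.

\bibitem{Dis} V. Disarlo, \emph{Combinatorial rigidity of arc complexes}, arXiv:1505.08080.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{IM} E. Irmak and J. D. McCarthy, \emph{Injective simplicial maps of the arc complex}, Turkish J. Math. \textbf{34} (2010), 339--354.

\bibitem{KP} M. Korkmaz and A. Papadopoulos, \emph{On the ideal triangulation graph of a punctured surface}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 1367--1382.

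\bibitem{PW} H. Parlier and A. Weber, \emph{Geometric simplicial embeddings of arc-type graphs}, arXiv:1902.11279.

\bibitem{Sh} E. Shinkle, \emph{Finite rigid sets in flip graphs}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2010.05363.

\end{thebibliography}

\end{document}
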